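# The Painlevé conjecture for separable quantum superintegrable systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marquette and Winternitz conjectured that the exotic potentials of separable quantum superintegrable systems in the plane have the Painlevé property, whatever the order of the extra integral. We prove this in all orders, for every orthogonal separable coordinate system on every surface. The fixed singularities of an exotic potential lie on the mirrors of the principal symbol of the integral. We also characterize all superintegrable systems that separate in Cartesian or polar coordinates. In the polar case the radial potential must be of Kepler or oscillator type.

## 1. Introduction

### Setting

A Schrödinger operator on a surface that separates in orthogonal coordinates has the form [1]

$$H=\frac1f\left(\partial_x^2+\partial_y^2-u_1(x)-u_2(y)\right),\qquad f=f_1(x)+f_2(y).$$

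It commutes with $L=f^{-1}\big(f_2(\partial_x^2-u_1)-f_1(\partial_y^2-u_2)\big)$. All coefficients are assumed holomorphic on a small bidisc where $f\ne0$. This includes the real-analytic case.

An *integral* is a differential operator commuting with $H$. We call $H$ *superintegrable* if some integral does not commute with $L$. By Lemma 5, this is equivalent to the existence of an integral algebraically independent of $H$ and $L$.

Principal symbols are polynomials in the momenta $p,q$, with $\{p,x\}=\{q,y\}=1$. The symbols of $H$ and $L$ are denoted by $h$ and $\ell$, so that $p^2=f_1h+\ell$.

The symbol $F$ of an integral $K$ is a *Killing tensor*: $\{h,F\}=0$. This linear equation does not involve the potential. Once $F$ is chosen, $[H,K]=0$ is a nonlinear system for $u_1,u_2$ and the lower coefficients of $K$, called the *determining equations*. A separated potential is *exotic* if these equations impose no linear ODE on it.

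### Previous results

Kalnins, Kress and Miller [1, 2] developed tools to verify that a given separable system has an integral of high order $N$. The converse problem, to describe all such systems, has been studied order by order.

- For $N=3$, Gravel [3] and Tremblay and Winternitz [4] found exotic potentials given by Painlevé transcendents.
- On the evidence of $N=3,4,5$, Marquette and Winternitz [5] conjectured that exotic Cartesian potentials have the Painlevé property for all $N$. Escobar-Ruiz, Linares and Winternitz [6] checked the Painlevé test, a necessary condition, for two families with $N\le10$.
- Escobar-Ruiz, Winternitz and Yurduşen [7] made the analogous conjecture in polar coordinates. From computations with $N\le5$ they also asserted that the radial potential is always of Kepler or oscillator type.
- Marchesiello, Post and Šnobl [8] excluded exotic potentials in parabolic and elliptic coordinates for $N=3$.
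- Sufficient conditions in terms of one-dimensional operator algebras were given by Marquette, Sajedi and Winternitz [9]. Marquette and Parr [10] recently constructed Painlevé VI families with integrals of arbitrarily high order.

### New results

**Theorem 1.** *Let $K$ be an integral of $H$, of any order, with principal symbol $F$.*

*(a) Suppose $f_1$ is constant. Then $F$ is entire in $x$. Define its set of mirrors*

$$\Sigma(F)=\{a\in\mathbb C:\ F(a,y,p,q)=F(a,y,-p,q)\text{ for all }y,p,q\}.$$

*The potential $u_1$, its primitive, the coefficients of $K$, and all solutions of $\psi''=(u_1+\lambda)\psi$ continue meromorphically in $x$ along every path in $\mathbb C\setminus\Sigma(F)$. At each pole, $u_1=j(j+1)(x-a)^{-2}+O(1)$ with $j$ a positive integer. If $\{F,\ell\}\ne0$, then $\Sigma(F)$ is empty, a point, or an arithmetic progression.*

*(b) Suppose $f_1$ is not constant and $\{F,\ell\}\neq0$. Then $u_1$ satisfies a nontrivial linear ODE that depends only on $f_1,f_2$ and $F$.*

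*The same statements hold for $u_2$. Every superintegrable $H$ has an integral with $\{F,\ell\}\ne0$.*

Thus the determining equations have no movable singularities other than poles. In the Euclidean plane, $F$ is a polynomial in the linear and angular momenta, and we obtain the following.

**Corollary (the Painlevé conjecture).** *Let $-\Delta+V$ be separable and superintegrable in the plane.*

1. *If $V=u_1(x)+u_2(y)$, each $u_i$ is meromorphic on $\mathbb C$ or on the universal cover of $\mathbb C$ minus one point.*
2. *If $V=R(r)+S(\theta)/r^2$, then $S$ is meromorphic on $\mathbb C$ or on the universal cover of $\mathbb C\setminus(\theta_0+\frac\pi m\mathbb Z)$, for an integer $m\geq 1$.*
3. *There are no exotic potentials in parabolic or elliptic coordinates.*

*The excluded points are determined by the principal symbol of an integral.*

The mirrors are exactly the fixed singularities in the known examples. With $J$ the angular momentum:

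| Coordinates | $F$ | $\Sigma(F)$ | Potential |
|---|---|---|---|
| Cartesian | $Jp^2$ | empty | $P_{IV}$ [3] |
| Cartesian | $J^2p^2$ | $\{0\}$ | $P_V$ in $x^2$ [5] |
| polar | $J^2\,\mathrm{Re}(p_1+ip_2)^m$ | $\frac\pi m\mathbb Z$ | $P_{VI}$ in $\cos^2(m\theta/2)$ [7] |

If $F$ is independent of $x$ and even in $p$, then $\Sigma(F)=\mathbb C$, and one uses instead the polynomial in $H,L,K$ supplied by Lemma 5. For such $F$ the determining equations are translation invariant, so a singular point is fixed only after an origin is chosen. In Section 6 this choice appears as a coefficient of the ODE.

The next two theorems show that one-dimensional operator algebras account for all Cartesian and polar systems. For a polynomial $P(\lambda,\mu)=\sum P_{ij}\lambda^i\mu^j$, write

$$P\cdot B=\sum P_{ij}L^iBL^j .$$

**Theorem 2.** *Let $L_1=\partial_x^2-u_1(x)$ and $L_2=\partial_y^2-u_2(y)$. Then $L_1+L_2$ is superintegrable if and only if there are nonzero differential operators $B_1$ in $x$ and $B_2$ in $y$ such that either*

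*(i) $[L_1,B_1]=\alpha B_1$ and $[L_2,B_2]=-\alpha B_2$ for a constant $\alpha\ne0$, or*

*(ii) $[L_1,B_1]=\varphi_1(L_1)$ and $[L_2,B_2]=\varphi_2(L_2)$ for nonzero polynomials $\varphi_1,\varphi_2$.*

**Theorem 3.** *Let $L=\partial_\theta^2-S(\theta)$ and $H=\partial_r^2+r^{-1}\partial_r+r^{-2}L-R(r)$. Then $H$ is superintegrable if and only if, after adding a constant to $R$ and moving a term $c/r^2$ from $R$ into $S/r^2$, both of the following hold:*

*(i) $R=\alpha/r$ or $R=\beta r^2$, where $R=0$ is allowed;*

*(ii) $P_m\cdot B=0$ for some nonzero differential operator $B$ in $\theta$ and some even integer $m\ne0$, where*

$$P_m=(\lambda-\mu)^2+2m^2(\lambda+\mu)+m^4 .$$

Condition (ii) says that $B$ shifts $\sqrt{-L}$ by $\pm m$. Sufficiency in Theorems 2 and 3 is essentially the construction of [2, 9, 10]. Necessity is new.

The main tool is a theorem in one variable.

**Theorem 4.** *Let $L=\partial^2-u$ be holomorphic on a disc and let $P\ne0$. Let $\mathcal N_P$ be the space of differential operators $B$ on the disc with $P\cdot B=0$. The leading coefficients of the elements of odd order in $\mathcal N_P$ are exponential polynomials. Let $\Sigma$ be their set of common zeros.*

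*Then $\int u$, all eigenfunctions of $L$, and all elements of $\mathcal N_P$ continue meromorphically along every path in $\mathbb C\setminus\Sigma$. At each pole, $u=j(j+1)(x-a)^{-2}+O(1)$ with $j$ a positive integer.*

For $P=\lambda-\mu$ this is the classical meromorphy of finite-gap potentials. Various other special cases follow from isomonodromy theory [11] or from the work of Domrin, Shumkin and Suleimanov [12, 13]. Theorem 4 needs no genericity assumption and allows any $P$.

The idea of deducing meromorphy from Gevrey bounds on formal scattering data is due to Domrin [12]. Our Borel transform is a relative of Simon's $A$-amplitude [14]. The new step is equation (4) below, which locates its singularities.

## 2. Preliminaries

**The Killing equation has finite type.** Write $G=\sum G_jp^{n-j}q^j$. Modulo undifferentiated terms, $\{h,G\}=0$ reads

$$\partial_xG_j+\partial_yG_{j-1}=0\qquad(0\le j\le n+1),\qquad G_{-1}=G_{n+1}=0.$$

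Using these equations to shift the index $j$ out of range, one expresses every derivative of order $n+1$ through lower derivatives. So Killing tensors of a given degree form a finite-dimensional space. Hence so do integrals of bounded order.

**Lemma 5.** *Let $K$ be an integral. Suppose that $[K,L]\ne0$, or that the monomials $H^iL^jK^k$ are linearly independent. Then the algebra $\mathcal A$ generated by $H,L,K$ contains an element whose symbol $F$ satisfies $\{F,\ell\}\neq0$.*

Conversely, such an element has both properties, because $h,\ell,F$ are functionally independent.

*Proof.* Suppose every symbol in $\operatorname{gr}\mathcal A$ commutes with $\ell$. Near a point with $pq\ne0$, each symbol is then a function of $h,\ell$, and these are coordinates on the cotangent fibre. Restriction to one fibre therefore embeds $\operatorname{gr}\mathcal A$ in $\mathbb C[p,q]$. So $\dim\mathcal A_{\le n}=O(n^2)$, and the monomials are dependent.

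The embedding also shows that the domain $\operatorname{gr}\mathcal A$ is algebraic over $\mathbb C[h,\ell]$. Suppose $[K,L]\neq 0$, and let $d\le1$ be the maximum of $\operatorname{ord}[L,A]-\operatorname{ord}A$ over $A\in\mathcal A$. Then $\operatorname{ad}L$ induces a nonzero derivation of degree $d$ on $\operatorname{gr}\mathcal A$ that kills $h$ and $\ell$. This is impossible for an algebraic extension in characteristic zero. ∎

## 3. Proof of Theorem 4

Take any point of the disc as the origin, and let $\mathcal O$ be the ring of holomorphic germs there.

### 3.1. The formal reflection coefficient

The equation $w'+w^2=u+k^2$ has a unique formal solution $w=k+O(k^{-1})$ in $\mathcal O((k^{-1}))$. Put

$$\rho(k)=\frac{k-w(0,k)}{k+w(0,k)}=O(k^{-2}),\qquad \psi(x,k)=(1+\rho(k))\exp\int_0^xw .$$

Then $L\psi=k^2\psi$ and $\psi=e^{kx}(1+O(k^{-1}))$. The Cauchy data are

$$(\psi,\psi')|_{x=0}=(1,k)+\rho(k)\,(1,-k).\tag{1}$$

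For $g=\sum_{j\ge0}g_j(-k)^{-j-1}$, define the Borel transform $\hat g(\zeta)=\sum g_j\zeta^j/j!$. It sends $g(k+s)$ to $e^{s\zeta}\hat g$. It sends products to convolutions $(\hat g_1*\hat g_2)(\zeta)=\int_0^\zeta\hat g_1(t)\hat g_2(\zeta-t)\,dt$.

### 3.2. Convergence of the Borel transform

**Proposition 6.** *Let $B=b(x)\partial^n+\cdots$ belong to $\mathcal N_P$, with $n$ odd. Then $b$ is an exponential polynomial. If $b$ has no zeros in $|x|<d$, then $\hat\rho$ converges in $|\zeta|<2d$.*

*Proof.* **Step 1: a bilinear identity.** Let $L\chi=\lambda\chi$ and $L\phi=\mu\phi$. Apply the identity $\chi Lg=\lambda\chi g+(\chi g'-\chi'g)'$ repeatedly to $\chi\,(P\cdot B)\phi=0$. This gives

$$P(\lambda,\mu)\,\chi B\phi=\Omega',\qquad\Omega=(\chi,\chi')\,M(x;\lambda,\mu)\,(\phi,\phi')^T,\tag{2}$$

where $M$ is a $2\times2$ matrix over $\mathcal O[\lambda,\mu]$. The identity is algebraic, so it also holds for formal solutions.

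Put $\lambda=(k+s)^2$ and $\mu=(k-s)^2$. Let $\pi(s)\ne0$ be the leading coefficient of $P$ as a polynomial in $k$. Expand $1/P$ in powers of $1/k$; the coefficients lie in $\mathbb C[s,1/\pi]$. Let $\Gamma$ be a circle centred at $0$ that encloses the roots of $\pi$, and write $\oint$ for $\frac1{2\pi i}\int_\Gamma ds$.

For signs $\epsilon,\eta$, take $\chi=\psi(x,\epsilon(k+s))$ and $\phi=\psi(x,\eta(k-s))$. Write

$$\Omega/P=k^ne^{(\epsilon+\eta)kx+(\epsilon-\eta)sx}\,Y_{\epsilon\eta},\qquad Y_{\epsilon\eta}\in\mathcal O[s,1/\pi]((k^{-1})).$$

Since $n$ is odd, (2) becomes

$$\big(\partial_x+(\epsilon+\eta)k+(\epsilon-\eta)s\big)Y_{\epsilon\eta}=\eta\,b+O(k^{-1}),$$

and the right side lies in $\mathcal O[s][[k^{-1}]]$.

If $\eta=\epsilon$, invert $\partial_x+2\epsilon k$ by a geometric series. This shows that $Y_{\epsilon\epsilon}=O(k^{-1})$, with coefficients polynomial in $s$. In particular $\oint Y_{++}=0$.

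If $\eta=-\epsilon$, expand at $s=\infty$, where $\partial_x+2\epsilon s$ is invertible. This gives

$$Y_{\epsilon,-\epsilon}=y_\epsilon+O(k^{-1}),\qquad y_\epsilon(x,s)=-\sum_{l\ge0}\frac{(-\epsilon)^lb^{(l)}(x)}{(2s)^{l+1}} .$$

Hence

$$\oint y_\epsilon(0,s)\,e^{-\epsilon s\zeta}=-\tfrac12\,b(\zeta/2).\tag{3}$$

Since $y_\epsilon(0,s)$ is rational, $b$ is an exponential polynomial.

**Step 2: a convolution equation.** Define rational functions of $(k,s)$ by

$$Z_{\epsilon\eta}=k^{-n}P^{-1}\,(1,\epsilon(k+s))\,M(0;\lambda,\mu)\,(1,\eta(k-s))^T.$$

By (1),

$$Y|_{x=0}=C(k+s)\,Z\,C(k-s)^T,\qquad C(k)=\begin{pmatrix}1&\rho(k)\\ \rho(-k)&1\end{pmatrix}=I+O(k^{-2}).$$

So $Z$ contains no positive powers of $k$, and it has the same constant term as $Y|_{x=0}$. Being rational, $Z$ is holomorphic and bounded for $|k|\ge k_0$ and $s\in\Gamma$. Let $\hat Z$ be the Borel transform of $Z$ minus its constant term. By Cauchy's estimates, $\hat Z$ is entire in $\zeta$ and bounded on compact sets, uniformly for $s\in\Gamma$.

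The equation $\oint Y_{++}=0$ reads

$$\oint\Big[Z_{++}+Z_{+-}\,\rho(k-s)+Z_{-+}\,\rho(k+s)+Z_{--}\,\rho(k+s)\rho(k-s)\Big]=0 .$$

Take Borel transforms and use (3):

$$b(\zeta/2)\,\hat\rho=\oint\Big[\hat Z_{++}+\hat Z_{+-}*(e^{-s\zeta}\hat\rho)+\hat Z_{-+}*(e^{s\zeta}\hat\rho)+\hat Z_{--}*(e^{s\zeta}\hat\rho)*(e^{-s\zeta}\hat\rho)\Big].\tag{4}$$

**Step 3: solving it.** Convolution raises the order of vanishing at $0$, and $b(0)\ne0$. So (4) has only one formal solution. It remains to find a holomorphic solution on $|\zeta|<d'$ for each $d'<2d$.

On bounded holomorphic functions on this disc, use the norm $\|g\|=\sup e^{-a|\zeta|}|g(\zeta)|$. Integration along rays gives

$$\|g_1*g_2\|\le d'\|g_1\|\,\|g_2\|,\qquad\|A*g\|\le a^{-1}\sup|A|\;\|g\| .$$

Multiplication by $e^{\pm s\zeta}$ or by $1/b(\zeta/2)$ is bounded independently of $a$.

Divide (4) by $b(\zeta/2)$ and write it as $g=g_0+\Phi(g)$, where $g_0$ comes from $\hat Z_{++}$. Every term of $\Phi$ contains a convolution with an entry of $\hat Z$. So on the ball $\|g\|\le\sup|g_0|+1$, both $\|\Phi(g)\|$ and the Lipschitz constant of $\Phi$ are $O(1/a)$. For large $a$, the contraction principle gives the solution. ∎

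### 3.3. From convergence to meromorphy

**Proposition 7.** *If $\hat\rho$ converges in $|\zeta|<2d$, then $\int u$ and all solutions of $(L-\lambda)^j\phi=0$ extend meromorphically to $|x|<d$.*

*Proof.* Let $e(x,k)$ be the solution of $Le=k^2e$ with Cauchy data $(1,k)$. It has the classical representation [15, §1.2]

$$e(x,k)=e^{kx}+\int_{-x}^xT(x,t)e^{kt}\,dt.\tag{5}$$

Here $T$ solves the Goursat problem

$$T_{xx}-T_{tt}=u(x)T,\qquad T(x,x)=\tfrac12\int_0^xu,\qquad T(x,-x)=0.$$

Successive approximation shows that $T$ is holomorphic near $(0,0)$.

By (1) and uniqueness for the Cauchy problem, $\psi=e(x,k)+\rho(k)e(x,-k)$ in $\mathbb C((k^{-1}))[[x]]$. Let $[\,\cdot\,]_+$ denote the part with nonnegative powers of $k$. Termwise computation gives

$$[\rho(k)e^{-ka}]_+=\int_0^a\hat\rho(\zeta)e^{k(\zeta-a)}d\zeta .$$

Insert (5) into the identity $[e^{-kx}\psi]_+=1$ and change the order of integration. For small $x$ and all $k$ we get

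$$\int_{-x}^x\Big(T(x,t)+\hat\rho(x+t)+\int_{-t}^x\hat\rho(t+t')\,T(x,t')\,dt'\Big)e^{k(t-x)}dt=0 .$$

So the expression in parentheses vanishes. This is a local Marchenko equation. With $\Theta_x(\tau)=T(x,x\tau)$ it reads

$$\Theta_x(\tau)+x\int_{-\tau}^1\hat\rho\big(x(\tau+\sigma)\big)\Theta_x(\sigma)\,d\sigma=-\hat\rho\big(x(1+\tau)\big),\qquad-1\le\tau\le1 .$$

Since $\hat\rho(0)=0$, the kernel extended by zero is continuous on $[-1,1]^2$. The kernel and the right side are holomorphic in $|x|<d$. The Fredholm determinant $D(x)$ is therefore holomorphic there, and $D(0)=1$. By Fredholm's formulas, $D(x)\Theta_x$ extends holomorphically to $|x|<d$, with values in $C[-1,1]$.

Thus $\int_0^xu=2\Theta_x(1)$ is meromorphic. By (5), $D(x)e(x,k)$ is holomorphic in $x$ and entire in $k$. The functions

$$\frac{e(x,k)+e(x,-k)}2,\qquad\frac{e(x,k)-e(x,-k)}{2k}$$

form a fundamental system that is entire in $\lambda=k^2$. Their $\lambda$-derivatives span all generalized eigenspaces. ∎

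### 3.4. End of the proof

Let $B'\in\mathcal N_P$ have order at most $N$. Choose distinct $\mu_0,\dots,\mu_N$ with $P(\cdot,\mu_i)\not\equiv0$, and nonzero eigenfunctions $\phi_i$ with these eigenvalues. Then $P(L,\mu_i)B'\phi_i=0$, so $B'\phi_i$ is a sum of generalized eigenfunctions. The Wronskian of the $\phi_i$ is not identically zero, so Cramer's rule recovers $B'$ from the functions $B'\phi_i$. This has two consequences.

- The operator $B'$ extends meromorphically to the disc of Proposition 7.
- The elements of $\mathcal N_P$ of order at most $N$ form a finite-dimensional space.

Now take a path avoiding $\Sigma$. Choose finitely many elements of odd order whose leading coefficients have no common zero on it. There is $d>0$ such that, for each point $z$ near the path, one of these coefficients has no zero within distance $d$ of $z$.

By Propositions 6 and 7, germs that are holomorphic at such a point $z$ extend meromorphically to the disc of radius $d$ about $z$. The relations $P\cdot B=0$ persist under continuation. We may therefore move the base point, avoiding poles, and repeat. Finitely many steps cover the path.

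At a pole of $u$, the equation $\phi''=u\phi$ has two meromorphic solutions of different orders. Their Wronskian is a nonzero constant, so the orders are $-j$ and $j+1$. Hence $u=j(j+1)(x-a)^{-2}+O((x-a)^{-1})$. The residue vanishes because $\int u$ is meromorphic. ∎

## 4. Proof of Theorem 1(a)

We may take $f_1=0$, which changes $L$ by a multiple of $H$. Then $L=\partial_x^2-u_1$, $\ell=p^2$, and $p$ is a Killing tensor. Let $N$ be the order of $K$. The operator $\partial_x$ acts on the finite-dimensional space of Killing tensors of degree $N$, so $F$ is an exponential polynomial in $x$.

**A polynomial relation.** Let $\mathcal I_n$ be the space of integrals of total order at most $n$ and of order at most $N$ in $\partial_y$. An element of order $n\ge N$ has symbol $p^{n-N}G$, where $G$ is a Killing tensor of degree $N$. Hence $\dim\mathcal I_n=O(n)$.

The $(d+1)^2$ operators $L^iKL^j$ with $0\le i,j\le d$ lie in $\mathcal I_{N+4d}$. For large $d$ they are dependent. So

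$$P\cdot K=0\quad\text{for some }P\neq0 .$$

**Continuation.** Write $K=\sum K_j(y)\partial_y^j$, where $K_j(y)$ is an operator in $x$, and write $F=\sum F_j\,p^{N-j}q^j$. Each $K_j(y)$ lies in $\mathcal N_P$ and has the form $F_j(x,y)\partial_x^{N-j}+\cdots$. By §3.4, $K$ is a finite sum

$$K=\sum B_iC_i,\qquad B_i\in\mathcal N_P,\tag{6}$$

with linearly independent operators $C_i$ in $y$.

If $a\notin\Sigma(F)$, then $F_j(a,y)\ne0$ for some $y$ and some $j$ with $N-j$ odd. So the set $\Sigma$ of Theorem 4 is contained in $\Sigma(F)$. That theorem gives the continuation and the form of the poles.

**The set of mirrors.** Let $a\in\Sigma(F)$. The Killing tensor $F(x,y,p,q)-F(2a-x,y,-p,q)$ vanishes at $x=a$. The Killing equation expresses $p\,\partial_x$ through derivatives in the other variables, so this tensor vanishes identically. Thus $\Sigma(F)$ is the set of centres of the reflections that preserve $F$.

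If $\Sigma(F)$ is nonempty, it therefore equals $a+\frac12\Pi$, where $\Pi$ is the group of periods of $F$ in $x$. If $\{\ell,F\}=2p\,\partial_xF\ne0$, then $\Pi$ is discrete. By Liouville's theorem it has rank at most one. ∎

In Cartesian coordinates $F$ is polynomial in $x$, so $\Pi=0$. In polar coordinates $2\pi\in\Pi$. This proves parts 1 and 2 of the Corollary. Part 3 follows from Theorem 1(b), since both $f_i$ are nonconstant in parabolic and elliptic coordinates.

## 5. Proof of Theorem 1(b)

If $u_1$ obeyed no linear equation, the linear part of the determining equations would admit the formal solution $u_1=e^{\xi x}$. We show that the corresponding coefficient of $K$ cannot be polynomial in the momenta.

Let $\mathbb F$ be the field generated over $\mathbb C$ by $f_1,f_2$, the coefficients of $F$, and all their derivatives. Write $H=\Delta-V$ with $V=(u_1+u_2)/f$, and let $N$ be the order of $K$.

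**Step 1: the linear equations.** Let $*$ denote the transpose with respect to $f\,dx\,dy$. Since $H^*=H$, we may assume $K^*=(-1)^NK$. Fix an operator $K^0$ with coefficients in $\mathbb F$, with symbol $F$, and with the same parity. Then $K-K^0$ has order at most $N-2$. Let $G$ be its symbol of that order.

The terms of order $N-1$ in $[\Delta,K^0]+[\Delta,K-K^0]-[V,K]=0$ give

$$\{h,G\}+\{F,V\}+F^0=0,\tag{7}$$

where $F^0\in\mathbb F[p,q]$ depends only on $K^0$ and the metric.

Let $\mathcal D=\mathbb F[\partial_x,\partial_y]$. Define a left $\mathcal D$-module $\mathcal M$ with generators $G_0,\dots,G_{N-2},U_1,U_2,U_0$. These stand for the coefficients of $G$ and for $u_1,u_2,1$. The relations are (7) and

$$\partial_yU_1=\partial_xU_2=\partial_xU_0=\partial_yU_0=0.$$

It suffices to show that $U_1$ is killed by a nonzero element of $\mathbb F[\partial_x]$. Fixing a generic value of $y$ then gives the required ODE. Suppose there is no such element.

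**Step 2: a formal solution.** Let $\mathcal E=\mathbb F((\partial_x^{-1}))$ be the skew field of formal pseudodifferential operators. Put $\tilde{\mathcal M}=\mathcal E\otimes_{\mathbb F[\partial_x]}\mathcal M$. This is a $\mathcal D$-module, with $\partial_y$ acting by the Leibniz rule.

Since $\mathbb F[\partial_x]$ is an Ore domain, the kernel of $\mathcal M\to\tilde{\mathcal M}$ is its torsion submodule. So $U_1$ survives, while $U_2$ and $U_0$ map to zero.

The quotient of $\mathcal M$ by $\mathcal DU_0+\mathcal DU_1+\mathcal DU_2$ is the module of the Killing equation. By Section 2 it is finite-dimensional over $\mathbb F$, hence torsion. Therefore each $G_j$ lies in $\mathcal EU_1\subset\tilde{\mathcal M}$.

Apply the $\mathcal D$-linear map $AU_1\mapsto Ae^{\xi x}$, where $\partial_x^je^{\xi x}=\xi^je^{\xi x}$ for all integers $j$. We obtain

$$\tilde G\in e^{\xi x}\,\mathbb F[p,q]((\xi^{-1})),\qquad\{h,\tilde G\}=-\{F,e^{\xi x}/f\}.\tag{8}$$

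**Step 3: it is not polynomial.** On $e^{\xi x}\mathbb F[p^{\pm1},q]((\xi^{-1}))$ the operator $\{h,\cdot\}$ is injective, because its leading term is multiplication by $2p\xi/f$. We solve (8) explicitly in this larger space.

Regard $p=(f_1h+\ell)^{1/2}$ as a function of $(x,h,\ell)$. Let $D$ be the $x$-derivative at fixed $h,\ell$, so that $Dp=f_1'h/(2p)$. Put

$$W=\tfrac12e^{\xi x}\sum_{j\ge0}(-1)^j\xi^{-j-1}D^j(p^{-1}).$$

Then $DW=e^{\xi x}/(2p)$, so $\{h,W\}=e^{\xi x}/f$. The Jacobi identity and injectivity give $\tilde G=-\{F,W\}$. That is,

$$\tilde G=-\frac{\partial_pF}{2p}\,e^{\xi x}+\frac14\{F,\ell\}\,e^{\xi x}\sum_{j\ge0}(-1)^j\xi^{-j-1}D^j(p^{-3}).$$

Since $f_1'\ne0$, the function $D^j(p^{-3})$ has a pole of exact order $2j+3$ along $p=0$. The fixed nonzero polynomial $\{F,\ell\}$ cannot cancel this pole for large $j$. This contradicts (8). ∎

## 6. Cartesian coordinates

**Proof of Theorem 2.** In case (i) take $K=B_1B_2$. In case (ii) take $K=B_1\varphi_2(L_2)-\varphi_1(L_1)B_2$. Each commutes with $L_1+L_2$ but not with $L_1$.

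Conversely, let $K$ be an integral of order $N$ with $[L_1,K]\ne0$. On integrals, $\delta=\operatorname{ad}L_1$ equals $-\operatorname{ad}L_2$. So $\delta$ raises neither the order in $\partial_y$ nor the order in $\partial_x$. It therefore acts on the finite-dimensional space of integrals of order at most $N$ in each variable.

Suppose $\delta$ has an eigenvalue $\alpha\neq0$. Write an eigenvector as $\sum K_j(y)\partial_y^j$. Any nonzero $K_j(y_0)$ serves as $B_1$. Exchanging the variables gives $B_2$.

Otherwise $\delta$ is nilpotent, and some integral $K'$ has $\delta K'\ne0$ and $\delta^2K'=0$. Taking a coefficient as before gives an operator $B$ in $x$ such that $C=[L_1,B]$ is nonzero and commutes with $L_1$.

Let $C^t$ be the transpose. The operator $C^tC$ is nonzero and symmetric, and it commutes with $L_1$. Any such operator has even order and constant leading coefficient. Subtracting powers of $L_1$ repeatedly shows that $C^tC=\varphi_1(L_1)$. Then $B_1=C^tB$ satisfies (ii). The same argument gives $B_2$. ∎

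The two cases correspond to explicit ODE systems. Theorem 4 applies to every solution of these systems, for all values of the parameters.

**String equations.** Case (ii) corresponds to the identity in $\lambda$

$$-\tfrac12a'''+2(u+\lambda)a'+u'a=\varphi(\lambda),\qquad a=\sum_{j=0}^ga_j(x)\lambda^j,\quad a_g=\beta x+\gamma\not\equiv0 .$$

The operator $B=\sum(a_j\partial-\frac12a_j')L^j$ has odd order and leading coefficient $a_g$. It satisfies $[L,B]=\varphi(L)$, so it is killed by $(\lambda-\mu)^2$. Every solution therefore continues meromorphically away from the zero, if any, of $\beta x+\gamma$.

**Dressing chains.** Case (i) corresponds to the periodic chain of Veselov and Shabat [16],

$$w_j'+w_{j+1}'=w_j^2-w_{j+1}^2+\alpha_j\qquad(j\in\mathbb Z/n).$$

Here $\sum w_j=\alpha x/2+\gamma$, with $\alpha=\sum\alpha_j$. Put $u=w_1'+w_1^2$ and $B=(\partial-w_n)\cdots(\partial-w_1)$. Then $BL=(L+\alpha)B$, and $w_1$ is the logarithmic derivative of an eigenfunction.

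For odd $n$, the operator $B$ is monic of odd order. So all solutions are meromorphic on $\mathbb C$, as predicted in [17].

For even $n$ and $\alpha\ne0$, use $B-L^{n/2}$. It has order $n-1$ and leading coefficient $-\sum w_j$, and it is killed by $(\lambda-\mu)(\lambda-\mu+\alpha)$. So the only possible singularity other than a pole is $x=-2\gamma/\alpha$.

## 7. Polar coordinates: proof of Theorem 3

Let $H_\nu$ be the radial operator obtained from $H$ by replacing $L$ with $-\nu^2$. With $y=\log r$,

$$H_\nu=r^{-2}(\partial_y^2-\nu^2)-R,\qquad r^{1/2}H_\nu\, r^{-1/2}=\partial_r^2-Q_\nu,\qquad Q_\nu=R+\frac{\nu^2-\frac14}{r^2}.$$

We call the second expression the normal form.

### Sufficiency

We may take $m>0$. Put $\nu=(\mu-\lambda-m^2)/(2m)$. Then $P_m=4m^2(\mu+\nu^2)$. So $\mathbb C[\lambda,\mu]/(P_m)=\mathbb C[\nu]$, with $\mu=-\nu^2$ and $\lambda=-(\nu+m)^2$. The module $\mathbb C[\nu]\cdot B$ is free, because differential operators have no zero divisors and every nonzero polynomial in $\nu$ divides a nonzero polynomial in $\mu$.

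In the normal form we have the standard shift operators:

- For $R=\alpha/r$, the operator $(2\nu+1)\big(\partial_r-\frac{\nu+1/2}r\big)-\alpha$ intertwines $H_\nu$ with $H_{\nu+1}$.
- For $R=\omega^2r^2$, the operator $\big(\partial_r-\frac{\nu+3/2}r+\omega r\big)\big(\partial_r-\frac{\nu+1/2}r-\omega r\big)$ intertwines $H_\nu$ with $H_{\nu+2}$.

Composing these gives $T(\nu)\ne0$, polynomial in $\nu$, with $H_{\nu+m}T=TH_\nu$. Then $K=T(\nu)\cdot B$ is an integral, and $[L,K]=-m(2\nu+m)\cdot K\ne0$.

### Necessity

**Step 1: a radial intertwiner.** By Lemma 5 there is an integral $K$ with $\partial_\theta F\neq0$. Its symbol is a trigonometric polynomial in $\theta$. Replacing $K$ by $K^2$, we may assume that the symbol contains a harmonic $e^{im\theta}$ with $m\ne0$ even.

Let $\mathcal N$ be the $\mathbb C[\lambda,\mu]$-module generated by the angular operators $B_i$ in (6). It is torsion-free over $\mathbb C[\mu]$, and $\mathcal N\otimes\mathbb C(\mu)$ is finite-dimensional. From now on, let $P$ be the minimal polynomial of $\lambda$ on this space, with denominators cleared.

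Give $\lambda-\mu$ weight 1 and $\mu$ weight 2. On principal symbols they act as $2p\,\partial_\theta$ and $p^2$. Since $P\cdot K=0$, the part of $P$ of top weight vanishes at $\lambda-\mu=2imp$, $\mu=p^2$.

Put $\mu=-\nu^2$, and let $\mathbb K$ be the field of Puiseux series in $1/\nu$. By the Newton–Puiseux theorem, $P$ has a root

$$\lambda=-(\nu+s)^2,\qquad s=m+o(1)\in\mathbb K .$$

This root is an eigenvalue of $\lambda$ on $\mathcal N\otimes\mathbb K$. Apply a corresponding left eigenvector to the $B_i$ in (6). It cannot vanish on all of them, since they generate $\mathcal N$. We obtain a radial operator $T\ne0$, with coefficients in $\mathcal O\otimes\mathbb K$, such that

$$H_{\nu+s}T=TH_\nu.\tag{9}$$

**Step 2: $R$ is algebraic.** For a solution $\exp\int w\,dy$ of $H_\nu\phi=E\phi$, we have $w_y+w^2=U+r^2R$ with $U=\nu^2+Er^2$. The formal solution, graded by degree in $(\nu,E^{1/2})$, is

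$$w(\nu)=U^{1/2}-\frac{U_y}{4U}+\frac{r^2R}{2U^{1/2}}+\Big[\frac{U_{yy}}{8U^{3/2}}-\frac{5U_y^2}{32U^{5/2}}\Big]+(\text{degree}\le-2).$$

Define $w(\nu+s)$ by Taylor expansion at fixed $E$. Then put $E=t\nu^2$ and $X=1+tr^2$. Both series become Puiseux series in $1/\nu$ over the field $\mathfrak F$ of rational functions of $t$ and $X^{1/2}$ with coefficients meromorphic in $r$. Call an element of $\partial_y\mathfrak F$ *exact*.

Write $T\exp\int w(\nu)=\tau\exp\int w(\nu)$. Here $\tau=T_1w(\nu)+T_0$, where $T_0,T_1$ are polynomials in $E$, not both zero. Changing the sign of $X^{1/2}$ shows that $\tau\ne0$. By (9) and uniqueness of the formal solution,

$$w(\nu+s)-w(\nu)=\partial_y\log\tau .$$

So the coefficient of each negative power of $\nu$ on the left is exact.

Now $\partial_\nu^2U^{1/2}=-\partial_yU^{-1/2}$ and $\partial_\nu(U_y/U)=\partial_y(2\nu/U)$ are exact. The term in square brackets is also exact, because $U_y=2(U-\nu^2)$ and $U_{yy}=2U_y$. Hence, modulo exact terms,

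$$w(\nu+s)-w(\nu)\equiv sX^{-1/2}-\tfrac12s\,\nu^{-2}r^2R\,X^{-3/2}+O(\nu^{-3}).$$

Take the coefficient of $\nu^{-2}$ and use $X^{-1/2}=X^{-3/2}-\partial_yX^{-1/2}$. Since $m\neq0$, the function $(r^2R-c)X^{-3/2}$ is exact for some constant $c$.

Move $c/r^2$ from $R$ into $S/r^2$; Step 1 applies equally to the new $L$. Put $v=r^2$ and $z=-1/t$. Taking the part odd in $X^{1/2}$, exactness becomes

$$(v-z)\,\partial_vA-\tfrac12A=R\tag{10}$$

for some $A(v,z)$ rational in $z$.

The poles of $A$ in $z$ do not move with $v$. Indeed, a moving pole of order $n$ would give the left side of (10) a pole of order $n+1$, or of order $n$ if it lies at $z=v$. So we can write

$$A=\sum_{j\ge0}A_jz^j+\sum_i\sum_{j\geq 1}A_{ij}(z-z_i)^{-j}$$

with distinct constants $z_i$. With primes denoting $\partial_v$, equation (10) gives

$$A_{j-1}'=vA_j'-\tfrac12A_j,\qquad(v-z_i)A_{ij}'-\tfrac12A_{ij}=A_{i,j+1}'\qquad(j\ge1),$$

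and $R=vA_0'-\frac12A_0-\sum_iA_{i1}'$. By descending induction, the $A_j$ are polynomials, and each $A_{ij}$ is a combination of the powers $(v-z_i)^{1/2-l}$ with $l\ge0$. Therefore

$$R=\text{(polynomial in $r^2$)}+\sum_i\sum_{l\ge0}c_{il}\,(r^2-z_i)^{-1/2-l},\tag{11}$$

where the sums are finite.

**Step 3: only Kepler and oscillator terms survive.** Work in the normal form, with primes now denoting $\partial_r$. On solutions of $H_\nu\phi=E\phi$, write $T\phi=a\phi'+\frac12(c-a')\phi$. Here $a=\sum a_jE^j$ and $c=\sum c_jE^j$ are polynomials in $E$. Put

$$Q=\tfrac12(Q_{\nu+s}+Q_\nu)=R+\sigma/r^2,\qquad Q_{\nu+s}-Q_\nu=\delta/r^2,\quad\delta\ne0.$$

Then (9) becomes

$$4a_{j-1}'=a_j'''-(4Qa_j'+2Q'a_j)+\frac{\delta c_j}{r^2},\qquad c_j'=\frac{\delta a_j}{r^2},\qquad a_{-1}=0.\tag{12}$$

We have $a\ne0$, since otherwise $c=0$ too. If $g$ is the degree of $a$, the case $j=g+1$ gives $a_g=\gamma_0+\gamma_1/r$.

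For this step, specialize the finitely many constants from $\mathbb K$ to complex numbers, keeping $\delta$ and $a_g$ nonzero. This is possible by the Nullstellensatz. By (11) and (12), the $a_j$ are iterated integrals of algebraic functions. At every point they have expansions in powers and logarithms, which can be differentiated termwise.

Let $x=r-r_0\to0$, or $x=r\to\infty$. Suppose that, up to nonzero constants, $Q\sim x^\kappa$ and $a_j\sim x^e\log^lx$. Consider three cases:

1. $r_0\ne0$, $\kappa\le-5/2$ and $e\le1$;
2. $r_0=0$, $\kappa\le-3$ and $e\le0$;
3. $r\to\infty$, $\kappa\ge2$, $e\ge-1$ and $(\kappa,e)\ne(2,-1)$.

In each case $2e+\kappa\ne0$, the term $4Qa_j'+2Q'a_j$ dominates the right side of (12), and $x^{e+\kappa}$ is unbounded. So $a_{j-1}\sim x^{e+\kappa}\log^lx$, which falls under the same case. Iterating contradicts $a_{-1}=0$.

Starting from $a_g=\gamma_0+\gamma_1/r$, this excludes from (11) all terms $r^4,r^6,\dots$ and $r^{-3},r^{-5},\dots$. It also excludes exponents $\kappa\le-5/2$ at any $r_0\ne0$.

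Suppose next that $\kappa=-\frac12$ or $-\frac32$ at some $r_0\ne0$. There $a_g$ is holomorphic, of order $e\in\{0,1\}$. By (12),

$$a_{g-1}=\text{const}+Cx^{e+\kappa}(1+o(1)),\qquad C\ne0,$$

and $e+\kappa$ is not an integer. In every later step the term $a_j'''$ dominates and lowers the exponent by 2. Again $a_{-1}\neq0$, a contradiction.

So $R=\alpha/r+\beta r^2$, up to an additive constant that we absorb into $E$. Suppose $\alpha\beta\ne0$. Case 3 forces $\gamma_0=0$, so we may take $a_g=1/r$. Then (12) gives

$$a_{g-1}=C_0+C_1r^{-1}-\tfrac34\alpha r^{-2}+C_3r^{-3}.$$

Case 3 forces $C_0=0$. The next step gives $4a_{g-2}'=-3\alpha\beta/r+O(r^{-2})$, so $a_{g-2}\sim\log r$. Case 3 again gives a contradiction. This proves (i).

**Step 4: the angular condition.** Return to the field $\mathbb K$. By (i) and (12), the coefficients of $T$ lie in $\mathbb K[r^{\pm1},\log r]$. Apply $T$ to the formal Frobenius solutions $r^{\nu+1/2}(1+O(r))$ of $(\partial_r^2-Q_\nu)\phi=E\phi$. These are independent for different $E$, so some image is nonzero.

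This image lies in $r^{\nu+1/2}\mathbb K((r))[\log r]$ and solves the equation with parameter $\nu+s$. The indicial equation gives $(\nu+s)^2=(\nu+n)^2$ for an integer $n$. Hence $s=m$ exactly.

The irreducible polynomial $P_m$ therefore shares a root with $P$, and so it divides $P$. By minimality of $P$, the operator $B=(P/P_m)\cdot B_i$ is nonzero for some $i$. It satisfies $P_m\cdot B=0$. ∎
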